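# Beyond the Beck–Stapledon bound: interlacing and real zeros in the Veronese construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that multiplication by $(1+x+\dots+x^{r-1})^n$ preserves interlacing of the $r$-sections of a polynomial. This reproves the Beck–Stapledon conjecture that $h^*_{rP}$ is real-rooted for every lattice $d$-polytope $P$ and every $r\ge d$. We determine exactly which polynomials acquire interlacing sections under this multiplication. We then lower the bound $r\ge d$ to $r>2d/3$ for all lattice polytopes, and to $r\ge (d+1)/2$ for polytopes that are spanning or have an interior lattice point. For spanning polytopes the latter bound is optimal in every odd dimension.

## 1. Introduction

Fix $r\ge2$ and put $[r]=1+x+\dots+x^{r-1}$. For $f=\sum f_ix^i$ and $k\in\mathbb Z$, the $k$-th *section* of $f$ is $f^{\langle k\rangle}=\sum_m f_{rm+k}x^m$. Thus $f^{\langle k-r\rangle}=xf^{\langle k\rangle}$. Put
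$$U^n_{r,k}h=([r]^nh)^{\langle k\rangle}\qquad(0\le k<r).$$

Write $g\preceq f$ if $f,g$ are real-rooted and their zeros $u_i,v_i$ satisfy $\dots\le v_2\le u_2\le v_1\le u_1$. By convention, $0\preceq f$ and $f\preceq0$ for real-rooted $f$. A polynomial $f$ with nonnegative coefficients is *$r$-interlacing* if $f^{\langle l\rangle}\preceq f^{\langle k\rangle}$ for $0\le k<l<r$.

For a $d$-dimensional lattice polytope $P\subset\mathbb R^d$, define $h^*_P$ by
$$\sum_{m\ge0}|mP\cap\mathbb Z^d|\,x^m=\frac{h_P^*(x)}{(1-x)^{d+1}}.$$
Then $h^*_{rP}=U^{d+1}_{r,0}h^*_P$. The polytope is *spanning* if its lattice points affinely generate $\mathbb Z^d$. This includes all polytopes with the integer decomposition property.

### Previous results

- Brenti and Welker [3] showed that $h^*_{rP}$ is real-rooted for large $r$. Beck and Stapledon [2] conjectured that $r\ge d$ suffices and asked for the optimal bound.
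- Jochemko [8] proved the conjecture. She showed that if $h$ has nonnegative coefficients, then $U^n_{r,k}h$ is real-rooted for $r\ge\deg h-k$.
- Zhang [13, Theorem 1.4] proved that if $h$ is $r$-interlacing, then so is $[r]^nh$ for every $n$. This applies when $\deg h\le r$, and when $h$ has only negative real zeros [13, Corollaries 3.1 and 3.4].
- Athanasiadis and Wagner [1] proved preservation theorems for a stronger notion, full interlacing. Holtz, Khrushchev and Kushel [6] had shown that this stronger property excludes zeros in $|\arg z|<\pi/r$.

Recent work shows that dilation preserves several coefficient properties of $h^*_P$ [9], and that sufficiently large lattice width forces real-rootedness [14]. To my knowledge, Jochemko's $r\ge\deg h_P^*$, which is $r\ge d$ in the worst case, has remained the best general dilation bound; compare [9, Proposition 9.7].

### New results

The first theorem replaces Zhang's sufficient condition by a necessary and sufficient one.

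**Theorem 1.** *Let $h$ have nonnegative coefficients and $h(0)>0$. Write $h(x)=g(x^r)\tilde h(x)$, where $g(x^r)$ is the product, with multiplicity, of all factors of $h$ of the form $x^r+c$ with $c>0$. The following are equivalent.*

1. *$[r]^nh$ is $r$-interlacing for some $n\ge0$.*
2. *$[r]^nh$ is $r$-interlacing for all sufficiently large $n$.*
3. *$\tilde h$ has no zero in the closed sector $|\arg z|\le\pi/r$.*

Zhang's hypothesis is (1) with $n=0$. For example, $(1+x^2)^2$ is not $3$-interlacing, but it satisfies (3) for $r=3$.

The second theorem gives real-rootedness for every $n\ge2$ from linear inequalities alone. For an interval $I$ of integers, write $h[I]=\sum_{j\in I}h_j$.

**Theorem 2.** *Let $h=\sum_{j=0}^sh_jx^j$ have nonnegative coefficients, with $h_0h_s>0$ and $r<s<2r$. Put $\mu=\min_{0<j<s}h_j$. Suppose that*
$$h[I]+h[J]\ge h(1)-\mu\tag{$*$}$$
*for all intervals $J\subseteq I\subseteq[1,s-1]$ with $|I|+|J|=2r-1$. Then $U^n_{r,k}h$ is real-rooted for all $n\ge2$ and $0\le k<r$.*

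Our main result is the following application.

**Theorem 3.** *Let $P$ be a lattice $d$-polytope and $s=\deg h_P^*$. Then $h^*_{rP}$, and more generally every $U^{d+1}_{r,k}h^*_P$, is real-rooted in each of the following cases.*

- *(a) $r>2d/3$, or $r\ge d+1-s/2$.*
- *(b) $r\ge(d+1)/2$, and $P$ is spanning or has an interior lattice point.*
- *(c) $r\ge(s+1)/2$, and $P$ is spanning and Gorenstein (that is, $h_P^*$ is palindromic).*

*Conversely, for every $d\ge3$ there is a spanning lattice $d$-polytope $P$ such that $h^*_{rP}$ is not real-rooted for any positive integer $r<d/2$.*

So for spanning polytopes, (b) is optimal when $d$ is odd and within one of optimal when $d$ is even. The proof also gives new linear inequalities for $h^*$-vectors (Theorem 6).

## 2. The sections of $[r]^n$

Let $f$ be a real polynomial of degree $m\ge r-1$ whose first $r$ and last $r$ coefficients are positive. Its sections $f^{\langle0\rangle},\dots,f^{\langle r-1\rangle}$ have $m-r+1$ zeros in total. Call $f$ *strictly $r$-interlacing* if these zeros can be listed as
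$$0>\zeta_r>\zeta_{r+1}>\dots>\zeta_m,\qquad f^{\langle i\rangle}(\zeta_i)=0.\tag{1}$$
For such $f$, ordinary $r$-interlacing is the same condition with weak inequalities between the $\zeta_i$.

For $n\ge1$, the polynomial $[r]^n$ is strictly $r$-interlacing; see [8, Proposition 3.4], which follows Fisk. Put $M=n(r-1)$ and $E_j=E_j^n=([r]^n)^{\langle-j\rangle}$. Then $U^n_{r,k}h=\sum_jh_jE_{j-k}$, and
$$E_{j+r}=xE_j,\qquad E^1_j=x^{\lceil j/r\rceil},\qquad E^n_{j+1}-E^n_j=(x-1)E_j^{n-1},\qquad E_j(x)=E_{-M-j}(1/x).\tag{2}$$
The third identity comes from $(1-x)[r]^n=(1-x^r)[r]^{n-1}$. The fourth holds because $[r]^n$ is palindromic.

Let $\zeta_r,\dots,\zeta_M$ be the zeros (1) for $[r]^n$, and set $\zeta_{r-1}=0$ and $\zeta_{M+1}=-\infty$. Counting zeros to the right of $q$ gives
$$\operatorname{sign}E_j(q)=(-1)^{\lfloor(i+j)/r\rfloor}\qquad\text{for }\zeta_{i+1}<q<\zeta_i.\tag{3}$$
For $r\le i\le M$, we have $E_j(\zeta_i)=0$ exactly when $r\mid i+j$. Thus, for every $q<0$, the sequence $j\mapsto E_j(q)$ is alternately nonnegative and nonpositive on *blocks* of $r$ consecutive integers.

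## 3. Proof of Theorem 1

The implication (2)⇒(1) is trivial.

**(1)⇒(3).** Let $f=[r]^nh$ be $r$-interlacing, and let $z$ have argument $\theta\in(0,\pi/r)$. For each nonzero section $f^{\langle k\rangle}$ with $0\le k<r$, put $\phi_k=\sum_\xi\arg(z^r-\xi)$, summing over its zeros $\xi\le0$.

The function $\xi\mapsto\arg(z^r-\xi)$ is increasing, with values in $(0,r\theta]$. So interlacing gives $0\le\phi_k-\phi_l\le r\theta$ for $k<l$. Hence the arguments $k\theta+\phi_k$ of the nonzero terms of $f(z)=\sum_{k=0}^{r-1}z^kf^{\langle k\rangle}(z^r)$ differ pairwise by at most $(r-1)\theta<\pi-\pi/r$. Therefore
$$|f(z)|\ge\sin\frac{\pi}{2r}\sum_{k=0}^{r-1}\bigl|z^kf^{\langle k\rangle}(z^r)\bigr|.$$

Dividing by $|g(z^r)|$ gives the same inequality for $\tilde f=[r]^n\tilde h$. By continuity and conjugation, it holds on the closed sector.

If $\tilde h(z)=0$ there, then all sections of $\tilde f$ vanish at $z^r$. Hence $z^r=-c<0$, and $x^r+c$ divides $\tilde f$. Since $x^r+c$ is coprime to $[r]$, it divides $\tilde h$, a contradiction.

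**(3)⇒(2).** Multiplying all sections by $g$ preserves interlacing, so it suffices to treat $\tilde h$. Up to a positive constant, $\tilde h=\prod_i(1+\alpha_ix)$ with $|\arg\alpha_i|<\pi-\pi/r$. For $0\le\tau\le1$, using principal powers, put
$$p_\tau=\prod_i(1+\alpha_i^\tau x),\qquad f_{n,\tau}=[r]^np_\tau.$$
The polynomials $p_\tau$ are real and have no zero in the closed sector. Reversing the coefficients gives, up to positive constants, a family of the same form, with $\alpha_i^{-1}$ in place of $\alpha_i$.

As $n\to\infty$, we have $f_{n,\tau}(z/n)\to e^z$, locally uniformly in $z$ and uniformly in $\tau$. In particular, for large $n$ the first $r$ coefficients of $f_{n,\tau}$ are positive. By reversal, so are the last $r$.

*Claim. For large $n$ and all $\tau$ and $k$, the sections $f_{n,\tau}^{\langle k\rangle}$ and $f_{n,\tau}^{\langle k-1\rangle}$ have no common negative zero.*

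Write $f=f_{n,\tau}$ and $\omega=e^{i\pi/r}$. For $t>0$,
$$t^kf^{\langle k\rangle}(-t^r)=\frac1r\sum_{\eta^r=-1}\eta^{-k}f(t\eta)=\frac{(1+t^r)^n}{r}\sum_{\eta^r=-1}\eta^{-k}c_\eta,\qquad c_\eta=\frac{p_\tau(t\eta)}{(1-t\eta)^n}.\tag{4}$$
A common zero $-t^r$ gives $\sum_\eta(\eta-\bar\omega)\eta^{-k}c_\eta=0$, and therefore
$$\sin(\pi/r)\,|c_\omega|\le\sum_{\eta\ne\omega,\bar\omega}|c_\eta|.$$
For $r=2$ this is impossible. For $r\ge3$, compactness of $[0,1]\times[0,\infty]$ gives a bound $|p_\tau(t\eta)/p_\tau(t\omega)|\le C$. For $\eta\ne\omega,\bar\omega$ we also have
$$|1-t\eta|^2-|1-t\omega|^2\ge\gamma t,\qquad \gamma=2\cos(\pi/r)-2\cos(3\pi/r)>0.$$
Hence
$$\sin(\pi/r)\le rC\left(1+\frac{\gamma t}{(1+t)^2}\right)^{-n/2},$$
so $nt/(1+t)^2$ is bounded.

Suppose the claim fails for infinitely many $n$. After passing to a subsequence and reversing coefficients if necessary, we may assume that $k\in[0,r-1]$ is fixed and $nt\to u<\infty$. We have $u>0$, because $n^{-k}f^{\langle k\rangle}(x/n^r)$ converges locally uniformly to $\sum_{m\ge0}x^m/(rm+k)!$, which is nonzero at $0$.

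Consider the real functions $y_j(v)=\frac1r\sum_{\eta^r=-1}\eta^{-j}e^{v\eta}$. They satisfy $y_j'=y_{j-1}$ and $y_{j+r}=-y_j$. By (4), $y_k(u)=y_{k-1}(u)=0$. Not all $y_j(u)$ vanish, since $\sum_{j=0}^{r-1}\omega^jy_j(u)=e^{u\omega}$. Decreasing $k$ if necessary, we may also assume $y_{k-2}(u)\ne0$.

For $v>0$ slightly smaller than $u$, the numbers $y_{k-2}(v),y_{k-1}(v),y_k(v)$ then alternate strictly in sign. The first equality in (4), applied to $[r]^n$, shows that for large $n$ three consecutive sections of $[r]^n$ alternate strictly in sign at $-(v/n)^r$. This contradicts the block pattern of Section 2 and proves the claim.

Now fix a large $n$, and consider the set of $\tau$ for which $f_{n,\tau}$ is strictly $r$-interlacing. It is open. It is closed, because the claim excludes equalities in the weak form of (1). It contains $0$, by the claim and Zhang's result for the real-rooted polynomial $p_0$. Hence it contains $1$. ∎

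## 4. Level sets of $j\mapsto E_j(q)$

For now, let $q\in(-1,0)$ be transcendental. Let $\kappa=\kappa_n:\mathbb R\to\mathbb R$ be the piecewise linear interpolation of $j\mapsto E^n_j(q)$. Then $\kappa(y+r)=q\kappa(y)$. By (3), the zeros of $\kappa$ form an arithmetic progression with difference $r$.

For $n\ge2$, (2) and (3) show that the local extrema of $\kappa$, which we call *peaks*, form a progression of integers with difference $r$. The function is strictly monotone between consecutive peaks, and its values at the peaks alternate in sign. If $p$ is a peak and $y>p$, then $|\kappa(y)|<|\kappa(p)|$.

The next lemma compares $\kappa$ with its reflections, in the spirit of the moving plane method.

**Lemma 4.** *Let $n\ge2$, $c\in\frac12\mathbb Z$ and $w(y)=\kappa(y)+\kappa(2c-y)$. Let $p$ be the largest peak with $p\le c$. Then $w(p)$ has the sign of $\kappa(p)$, every zero of $w$ is a sign change, and $w$ has at most one zero in $[p,c]$.*

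*Proof.* Allow $n\ge1$ for the moment. By transcendence, $w$ and $\kappa$ are nonzero at all integers and at $c$. So all their zeros are sign changes.

The two functions have the same sign at $c$. They also have the same sign at all sufficiently negative integers $X$, since $|\kappa(X)|\to\infty$ and $\kappa(2c-X)\to0$. Let $Z(\cdot)$ count zeros in $[X,c]$. Then $Z(w)-Z(\kappa)$ is even and independent of such $X$. We prove by induction that
$$Z(w)\le Z(\kappa).\tag{5}$$
By parity, it suffices to show $Z(w)\le Z(\kappa)+1$. When $n\ge2$, take $X$ to be a peak.

For $n=1$, $|\kappa|$ is nonincreasing on $\mathbb Z$. So $w$ and $\kappa$ have the same sign at every integer $j\le c$, and (5) follows.

For $n=2$, the absolute slope of $\kappa$ is nonincreasing, by (2). So $w$ is monotone on each piece into which the peaks cut $[X,c]$. Every piece except possibly the last contains a zero of $\kappa$. Hence $Z(w)\le Z(\kappa)+1$.

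For $n\ge3$, put $\tilde\kappa(y)=\kappa_{n-2}(y-1)$ and $\tilde w(y)=\tilde\kappa(y)+\tilde\kappa(2c-y)$. By (2), at integers $j$,
$$w(j+1)-2w(j)+w(j-1)=(q-1)^2\tilde w(j),$$
and the same identity relates $\kappa$ and $\tilde\kappa$.

Each zero of $w$ in $[X,c]$ is the left endpoint of a bounded maximal interval on which $w\neq0$. The last of these intervals is symmetric about $c$. In each interval choose an integer $j\le c$ maximizing $|w|$. There $\tilde w$ and $w$ have opposite signs. The same holds at $X$, which is a far-left peak of $\kappa$. Thus $\tilde w$ alternates in sign along $Z(w)+1$ points of $[X,c]$, and
$$Z(w)\le Z(\tilde w)\le Z(\tilde\kappa)\le Z(\kappa)+1.$$
The middle inequality is the induction hypothesis. The last holds because both zero sets are progressions with difference $r$. This proves (5).

Finally, $w$ has the sign of $\kappa$ at every peak in $[X,c]$. So $w$ has at least as many zeros as $\kappa$ in $[X,p]$. By (5), it has at most as many zeros as $\kappa$ in $[p,c]$, hence at most one. ∎

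Now let $q<0$ be arbitrary and $n\ge2$. Put $\kappa(j)=\pm E_{j-k}(q)$, with a fixed sign and a fixed $k$. Let $B$ be a block, as given by (3), on which $\kappa\ge0$. Set
$$H=\max_B\kappa,\qquad t_{\max}=H\min(|q|,|q|^{-1}).$$
For $0<t<t_{\max}$, define:

- $J_t=\{j\in B:\kappa(j)>t\}$;
- $I_t$, the largest interval of integers containing $B$ on which $\kappa>-t$;
- $\delta(t)=|I_t|+|J_t|-2r$.

**Lemma 5.** *For all but finitely many $t\in(0,t_{\max})$, the set $J_t$ is an interval and $\delta(t)\ge-1$. Moreover,*
$$\int_0^{t^*}\delta(t)\,dt\ge t^*-H\qquad(0\le t^*\le t_{\max}).$$

*Proof.* Exclude the finitely many values $t=|\kappa(j)|$ with $j$ in $B$ or in a neighbouring block. For any other $t$, the sets $I_t$ and $J_t$ are unchanged by a small perturbation of $q$ that keeps $B$ a block. By bounded convergence and continuity in $t^*$, we may therefore assume that $q$ is transcendental. By the last identity in (2), we may also assume $q=-a$ with $0<a<1$.

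The function $\kappa$ increases from $-H/a$ to $H$ on an interval $[p,p+r]$ with $p+r\in B$. For $0<t<H$, let $\alpha(t)$ be the largest integer in this interval with $\kappa<-t$, and let $\beta(t)$ be the smallest with $\kappa>t$. Put $e=\alpha+\beta$. Since $\kappa(j+r)=-a\kappa(j)$,
$$J_t=[\beta(t),\,\alpha(t/a)+r],\qquad I_t=[\alpha(t)+1,\,\beta(t/a)+r-1].$$
Hence $\delta(t)=e(t/a)-e(t)$. We claim that
$$e(T)\ge e(t)-1\qquad(0<t\le T<H).\tag{6}$$

Apply Lemma 4 with $2c=e(t)-1$, so that $p\le\alpha(t)\le c<p+r$. We have $w(p)<0$ and
$$w(\alpha(t))=\kappa(\alpha(t))+\kappa(\beta(t)-1)<0.$$
So $w<0$ on $[p,\alpha(t)]$. If (6) fails, then $y=2c-\beta(T)$ satisfies $\alpha(T)<y<\alpha(t)$. But then $w(y)=\kappa(y)+\kappa(\beta(T))>-T+T=0$, a contradiction.

In particular, $\delta(t)\ge-1$. For $t^*>0$, let $e_1$ and $e_2$ be the mean values of $e$ on $[0,t^*]$ and $[t^*,t^*/a]$. By (6), $e_2-e_1\ge-1$. Since $t^*\le aH$,
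$$\int_0^{t^*}\delta=a\int_0^{t^*/a}e-\int_0^{t^*}e=(1-a)t^*(e_2-e_1)\ge-(1-a)H\ge t^*-H.\qquad∎$$

## 5. Proof of Theorem 2

The polynomial $f=U^n_{r,k}h$ has positive constant and leading coefficients, and its degree is $D=\lfloor(M+s-k)/r\rfloor$. We shall find $0>q_1>\dots>q_{D-1}$ with
$$(-1)^\nu f(q_\nu)\ge0.\tag{7}$$

This suffices. Let $g$ be monic of degree $D$, with one zero in each of the $D$ open intervals into which the $q_\nu$ cut $(-\infty,0)$. For $\varepsilon>0$, the polynomial $f+\varepsilon g$ has $D$ real zeros by the intermediate value theorem. Now let $\varepsilon\to0$.

Fix $1\le\nu\le D-1$ and put $\kappa_q(j)=(-1)^\nu E_{j-k}(q)$. Then $(-1)^\nu f(q)=\sum_jh_j\kappa_q(j)$.

**Step 1: choosing $q_\nu$.** For negative $q\in[\zeta_{i+1},\zeta_i]$, (3) shows that $\kappa_q\ge0$ on the block
$$B=[b,b+r-1],\qquad b=\nu r+k-i,$$
and $\kappa_q\le0$ on the two neighbouring blocks. We have $B\subseteq[1,s-1]$ exactly when $i_0\le i\le i_1$, where
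$$i_0=\max\{r-1,\ (\nu+1)r+k-s\},\qquad i_1=\min\{M,\ \nu r+k-1\}.$$
Here $i_0\le i_1$, because $1\le\nu<D$ and $s>r$. Put $\Omega_\nu=(\zeta_{i_1+1},\zeta_{i_0})$. Since $s<2r$, the interval $\Omega_{\nu+1}$ lies entirely to the left of $\Omega_\nu$.

For $q\in\Omega_\nu$, the ranges $[0,b-1]$ and $[b+r,s]$ lie in the two blocks neighbouring $B$. Define
$$\lambda(q)=\max_{0\le j<b}|\kappa_q(j)|,\qquad\rho(q)=\max_{b+r\le j\le s}|\kappa_q(j)|.$$
These functions are continuous on $\Omega_\nu$, since an index enters or leaves a range only when its $\kappa_q$-value is zero.

Near the right end of $\Omega_\nu$ we have $\lambda>\rho$:

- If $i_0\ge r$, then $b+r=s$ there. So $\rho=|\kappa_q(s)|\to0$, while $\kappa_q(0)$ has a nonzero limit because $r\nmid s$.
- If $i_0=r-1$, then $q\to0$. The lowest exponent of $E_{j-k}$ is $\lfloor(r-1+j-k)/r\rfloor$. So $\lambda$ has order $|q|^{\nu-1}$ and $\rho$ has order $|q|^{\nu+1}$.

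Near the left end we have $\lambda<\rho$:

- If $i_1<M$, then $b=1$ there. So $\lambda=|\kappa_q(0)|\to0$, while $\kappa_q(s)$ has a nonzero limit.
- If $i_1=M$, then $q\to-\infty$. The highest exponent of $E_{j-k}$ is $\lfloor(M+j-k)/r\rfloor$. So the orders are again $|q|^{\nu-1}$ and $|q|^{\nu+1}$.

Choose $q_\nu\in\Omega_\nu$ with $\lambda(q_\nu)=\rho(q_\nu)$, and call this common value $t^*$.

**Step 2: the sign at $q_\nu$.** Write $\kappa=\kappa_{q_\nu}$ and use the notation of Lemma 5. The value $-t^*$ is attained in $[0,s]$ on both sides of $B$. Hence $t^*\le t_{\max}$, and $J_t\subseteq I_t\subseteq[1,s-1]$ for $0<t<t^*$.

For all but finitely many such $t$, delete $\delta(t)+1\ge0$ elements from one end of $J_t$. This is possible because $|I_t|\le2r-2$. Each deleted element has weight at least $\mu$, so $(*)$ gives
$$h[I_t]+h[J_t]-h(1)\ge\mu\,\delta(t).\tag{8}$$

For $0\le j\le s$, put
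$$\underline\kappa(j)=\int_0^{t^*}\bigl(\mathbf 1_{I_t}(j)+\mathbf 1_{J_t}(j)-1\bigr)\,dt.$$
If $j\in B$, then $\underline\kappa(j)=\min(\kappa(j),t^*)$. If $j\notin B$, the integrand is nonpositive, and it equals $-1$ for $t<|\kappa(j)|\le t^*$. So $\kappa\ge\underline\kappa$ on $[0,s]$. At a point of $B$ where $\kappa=H$, the difference is $H-t^*$. By (8) and Lemma 5,
$$\sum_jh_j\kappa(j)\ge\mu(H-t^*)+\sum_jh_j\underline\kappa(j)\ge\mu\left(H-t^*+\int_0^{t^*}\delta\right)\ge0.$$
This is (7). ∎

## 6. Inequalities for $h^*$-vectors

Write $h_P^*=\sum h_jx^j$, with degree $s$, and put $N=h_P^*(1)$. For $0\le a\le d$, put
$$F(a)=h_0+\dots+h_a,\qquad G(a)=h_d+\dots+h_{d+1-a}.$$
Thus $G(0)=0$ and $F(a)+G(d-a)=N$. We use three known results.

- **(S)** $F(a)\le h_s+\dots+h_{s-a}$ for $0\le a\le s$ (Stanley [10]).
- **(H)** $G(a)\le F(a)-1$ for $0\le a\le d$ (Stapledon [11, Theorem 2.14], sharpening Hibi).
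- **(U)** If $P$ is spanning, then $F(a+b)\ge F(a)+F(b)-1$ for $a,b\ge0$ with $a+b<s$ (Hofscheier, Katthän and Nill [5]).

**Theorem 6.** *Let $P$ be a lattice $d$-polytope and $a,b\ge0$.*

- *(i) If $a+b\le d$, then $G(a+b)\ge G(a)+G(b)$.*
- *(ii) If $P$ has an interior lattice point and $a+b<d$, then $F(a+b)\ge F(a)+F(b)-1$.*

The proof combines two earlier ideas: Stapledon's use of sumset inequalities [12], which gives low-dimensional cases, and the use of Harris's uniform position principle in [5, 10]. We need the linear Kneser theorem.

**Theorem (Hou, Leung and Xiang [7]).** *Let $L/K$ be a finite separable field extension, and let $A,B\subseteq L$ be nonzero $K$-subspaces. Let $AB$ be the span of all products, and let $\mathcal E=\{z\in L:zAB\subseteq AB\}$ be its stabilizer, an intermediate field. Then*
$$\dim_KAB\ge\dim_KA+\dim_KB-\dim_K\mathcal E.$$

*Proof of Theorem 6.* Let $\mathcal C$ be the cone over $P\times\{1\}$. Let $y_1,\dots,y_m$ be the monomials of its lattice points at height one. Take indeterminates $t_{ij}$, for $0\le i\le d$ and $1\le j\le m$, and put
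$$\Bbbk=\mathbb C(t_{ij}),\qquad R=\Bbbk[\mathcal C\cap\mathbb Z^{d+1}],\qquad\theta_i=\sum_jt_{ij}y_j,\qquad S=\Bbbk[\theta_0,\dots,\theta_d].$$
Grade $R$ by height, and let $R^\circ$ be the ideal spanned by the interior lattice points of $\mathcal C$.

The generic linear forms $\theta_i$ are a system of parameters. By the theorems of Hochster and Danilov–Stanley [4, Theorem 6.3.5], $R$ is Cohen–Macaulay with canonical module $R^\circ$. Hence both are graded free $S$-modules. A homogeneous basis of $R$ has $h_j$ elements of degree $j$. By Ehrhart reciprocity, one of $R^\circ$ has $h_j$ elements of degree $d+1-j$.

Let $K\subseteq L$ be the fraction fields of $S\subseteq R$. Let $V_a$ and $W_a$ be the $K$-spans of $R_a$ and $R_a^\circ$. Each is spanned by the corresponding basis elements of degree at most $a$. So they increase with $a$, and
$$\dim_KV_a=F(a),\quad\dim_KW_a=G(a),\quad1\in V_a,\quad W_a\subseteq V_a,$$
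$$V_aV_b\subseteq V_{a+b},\qquad V_aW_b\subseteq W_{a+b}.$$
Put $L_0=\Bbbk(y_1,\dots,y_m)$, so that $K\subseteq L_0\subseteq L$.

*Fact 1: $L_0\not\subseteq W_d$.*

Let $\Lambda$ be the lattice generated by the lattice points of $\mathcal C$ at height one. The field $L=K\otimes_SR$ is graded by $\mathbb Z^{d+1}/\Lambda$, with degree-zero part $L_0$, and $W_d$ is a graded subspace. Thus $W_d\cap L_0$ is the space $W_d$ constructed from $P$ with respect to the lattice $\Lambda$. That space has codimension $h_0=1$ in $L_0$.

*Fact 2: every intermediate field $\mathcal E\ne K$ of $L/K$ contains $L_0$.*

Let $T=(\mathbb C^*)^{d+1}$, and let $\mathcal M$ be the space of complex $(d+1)\times m$ matrices. Then $L/K$ is the extension of function fields given by
$$X=T\times\mathcal M\longrightarrow Y=\mathbb C^{d+1}\times\mathcal M,\qquad(p,t)\mapsto(t\,y(p),t).$$
The open subset of $X\times_YX$ where $y(p)\ne y(p')$ is
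$$\{(p,p',t):\ y(p)\ne y(p'),\ t(y(p)-y(p'))=0\}.$$
It is a vector bundle over an open subset of $T\times T$, hence irreducible. So its generic fibre over $Y$ contains at most one point of the finite discrete set $\operatorname{Spec}(L\otimes_KL)$. Equivalently, $\operatorname{Gal}(\bar K/K)$ has at most one orbit on the ordered pairs of $K$-embeddings $L\to\bar K$ that differ on $L_0$.

Suppose $L_0\not\subseteq\mathcal E$. Then some pair of embeddings agrees on $\mathcal E$ and differs on $L_0$. By transitivity, every pair that differs on $L_0$ agrees on $\mathcal E$. Two embeddings that agree on $L_0$ both differ there from some third embedding, so they also agree on $\mathcal E$. Thus all embeddings agree on $\mathcal E$, and $\mathcal E=K$.

*Proof of (i).* We may assume $a\le b$ and $W_b\ne0$. Let $\mathcal E$ be the stabilizer of $Q=V_aW_b\subseteq W_{a+b}$. The linear Kneser theorem, applied to $\mathcal EV_a$ and $W_b$, gives
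$$G(a+b)\ge G(b)+\dim_K\mathcal EV_a-\dim_K\mathcal E.$$
If $\mathcal E=K$, then (H) finishes the proof.

Otherwise, Facts 1 and 2 give $\mathcal E\not\subseteq Q$. Since $Q$ is an $\mathcal E$-vector space, $\mathcal E\cap Q=0$. As $W_a\subseteq W_b\subseteq Q$, the sum $\mathcal E+W_a\subseteq\mathcal EV_a$ is direct. Hence $\dim_K\mathcal EV_a-\dim_K\mathcal E\ge G(a)$, as required.

*Proof of (ii).* Let $\mathcal E$ be the stabilizer of $V_aV_b$. Since $1\in V_aV_b$, we have $\mathcal E\subseteq V_{d-1}$. Let $u\in W_1\cap L_0$ be the monomial of an interior lattice point of $P$. If $\mathcal E\ne K$, then Fact 2 gives
$$L_0=uL_0\subseteq W_1V_{d-1}\subseteq W_d,$$
contradicting Fact 1. So $\mathcal E=K$, and the linear Kneser theorem gives (ii). ∎

## 7. Proof of Theorem 3

If $r\ge s$, Jochemko's theorem applies. So assume $r<s$. If $r>2d/3$, then $2r+s\ge3r+1\ge2d+2$. In case (a) we may therefore assume $2r\ge2d+2-s$.

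In all three cases we now have $s<2r$, so it suffices to verify $(*)$. Let $J\subseteq I\subseteq[1,s-1]$ be intervals with $|I|+|J|=2r-1$.

**(a)** Write $I=[u,s-v]$ with $u,v\ge1$, and put $c=d-s$. Then
$$|J|=2r-2-s+u+v\ge u+v+2c.$$
By (S) and Theorem 6(i),
$$N-h[I]\le G(u+c)+G(v+c)\le G(u+v+2c)\le G(|J|).$$
Writing $J=[j_1,j_2]$, Theorem 6(i) also gives
$$h[J]=G(d+1-j_1)-G(d-j_2)\ge G(|J|).$$
So $h[I]+h[J]\ge N$, which implies $(*)$.

**(b)** By (U) or Theorem 6(ii), every interval $A\subseteq[1,s-1]$ satisfies
$$h[A]\ge F(|A|)-1.\tag{9}$$
In particular, $\mu=h_1=|P\cap\mathbb Z^d|-d-1$. This is at least $1$. Indeed, a simplex whose only lattice points are its vertices has no interior lattice point, and it is spanning only if $s=0$.

Since $2r-1\ge d$, we can choose subintervals $I'\subseteq I$ and $J'\subseteq J$ with $|I'|+|J'|=d$. By (9) and (H),
$$h[I]+h[J]\ge F(|I'|)-1+G(|J'|)=N-1\ge N-\mu.$$

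**(c)** Again (9) holds and $\mu\ge1$. Palindromicity gives $F(a)+F(s-1-a)=N$. Choose subintervals $I'\subseteq I$ and $J'\subseteq J$ with $|I'|+|J'|=s-1$. This deletes $2r-s\ge1$ elements, so
$$h[I]+h[J]\ge1+h[I']+h[J']\ge1+(N-2)\ge N-\mu.$$

**The lower bound.** First let $d=2m-1$ with $m\ge2$. For a positive integer $\ell$, consider in $\mathbb R^m$ the polytopes
$$Q_1=\operatorname{conv}(0,e_1,e_m),\qquad Q_i=[0,e_i]\quad(1<i<m),\qquad Q_m=[0,(1,\dots,1,\ell)].$$
Their Cayley polytope $P_\ell=\operatorname{conv}\bigcup_i(Q_i\times\{e_i\})$ has dimension $d$. It is spanning in its affine hull, and its volume tends to infinity with $\ell$.

The number of lattice points of $rP_\ell$ is
$$\sum_{\substack{a\in\mathbb Z_{\ge0}^m\\a_1+\dots+a_m=r}}\bigl|(a_1Q_1+\dots+a_mQ_m)\cap\mathbb Z^m\bigr|.$$
If $r<m$, then some $a_i$ vanishes in each summand. If $i=m$, the summand does not involve $\ell$. If $i<m$, the unimodular shear $x_m\mapsto x_m-\ell x_i$ removes the dependence on $\ell$.

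So the linear coefficient $c_1$ of $h^*_{rP_\ell}$ is independent of $\ell$, while $h^*_{rP_\ell}(1)\to\infty$. A real-rooted $h^*$-polynomial has the form $\prod(1+\gamma_ix)$ with $\gamma_i>0$ and $\sum\gamma_i=c_1$, so its value at $1$ is at most $\exp(c_1)$. Hence, for large $\ell$, real-rootedness fails for every $r<m$.

For $d=2m$, apply the same argument to the lattice pyramid over $P_\ell$. It is spanning, and the number of lattice points in its $r$-th dilate is the sum of the numbers for $jP_\ell$ with $0\le j\le r$. ∎

## 8. What remains open

Let $r_d$ be the least integer such that $h^*_{rP}$ is real-rooted for all lattice $d$-polytopes $P$ and all $r\ge r_d$. For $d\ge3$, Theorem 3 gives
$$\lceil d/2\rceil\le r_d\le\lfloor2d/3\rfloor+1.$$
I do not know whether $r\ge(d+1)/2$ always suffices. A counterexample would have to be non-spanning and have no interior lattice point. Theorems 2 and 3 make no claim about simplicity of the zeros or interlacing of the sections, and Theorem 1 gives no explicit value of $n$.
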